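\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Sol}{Sol}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathcal I}
\newcommand{\ind}{\mathbf 1}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\Ppoly}{\mathrm{P}/\mathrm{poly}}
\newcommand{\coNPpoly}{\mathrm{coNP}/\mathrm{poly}}
\newcommand{\Yes}{\mathrm{Yes}}
\newcommand{\No}{\mathrm{No}}
\numberwithin{equation}{section}
\title{Beating Valiant--Vazirani Isolation\\ Implies Small Circuits for Satisfiability}
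\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
Random hashing leaves exactly one satisfying assignment of an $n$-variable
circuit with probability $\Omega(1/n)$. For procedures that read the circuit
and may output any pruning of it, Ben Daniel proved that success $10/\log n$
implies $\NP\subseteq\Ppoly$. We obtain the same conclusion from every
inverse-polylogarithmic success probability. Success $n^{-\delta}$ gives
quasipolynomial circuits for $\NP$ when $\delta<1/2$, and collapses the
polynomial hierarchy for every $\delta<1$. These results need success only
on inputs with an affine satisfying set. Success $\omega(1/n)$ on all
satisfiable inputs refutes the nonuniform exponential time hypothesis, so
under that hypothesis the Valiant--Vazirani bound is optimal up to a
constant. When the output is a system of linear equations we also determine
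the constant on affine inputs: $(1-o(1))/n$ is attainable, and
$(1+\epsilon)/n$ implies $\NP\subseteq\Ppoly$.

The proofs turn an isolator into a reduction from unsatisfiability to
satisfiability on about $1/p$ variables, where $p$ is the success
probability. The reduction comes from a hybrid argument along a chain of
subcubes. It is monotone, which gives certificates of unsatisfiability, and
it can be applied to its own queries. Two oracles show that a relativizing
proof cannot derive $\NP\subseteq\Ppoly$ for arbitrary outputs from success
$n^{-\delta}$, or from success $o(1/\log L)$ on descriptions of length $L$.
\end{abstract}
\vspace{6pt}
\noindent\textbf{Keywords:} witness isolation; hybrid arguments; polynomial
hierarchy; exponential time hypothesis; relativization.

\section{Introduction}
\label{sec:intro}
To prune a Boolean circuit $H$ is to replace it by a circuit on the same
variables that accepts only members of its satisfying set $\Sol(H)$. The
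pruning isolates if exactly one member survives. Valiant and
Vazirani~\cite{VV86} isolate with probability $\Omega(1/n)$, where $n$ is the
number of variables. Dell, Kabanets, van Melkebeek, and Watanabe
(DKMW)~\cite{DKMW13} asked whether a procedure that reads $H$ can do better,
and proved that success noticeably above $2/3$ forces $\NP\subseteq\Ppoly$.
Ben Daniel~\cite{BD26a} lowered the threshold to $10/\log L$, where $L$ is
the length of the description of $H$. In a second paper~\cite{BD26b} he
reached $n^{-\delta}$ for every $\delta<1$, provided that the procedure
outputs an explicit system of linear equations to be conjoined with $H$. That
paper leaves open both arbitrary outputs and success of order $1/n$. We
address both.

An input is \emph{affine} if its satisfying set is a nonempty affine subspace
of $\F_2^n$. A guarantee $p(n)$ is a lower bound on the success probability
for all promised inputs with $n$ variables, of any length, once $n$ is large.
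A guarantee $p(L)$ applies to all promised inputs of length $L$, once $L$ is
large. Procedures are randomized, nonuniform, and of size polynomial in $L$.
These are the conventions of~\cite{BD26a}.

\subsection{Arbitrary output circuits}
\begin{theorem}[Collapses below the logarithmic threshold]
\label{thm:main}
Suppose that a pruning transformation has guarantee $p$ on affine inputs.
\begin{enumerate}[label=(\alph*),leftmargin=2em]
\item If $p(n)=2^{-(\log\log n)^a}$ for a fixed $a\ge1$, or
$p(L)=\epsilon/\log L$ for a fixed $\epsilon>0$, then $\NP\subseteq\Ppoly$.
In particular, any guarantee $1/(\log n)^{O(1)}$ suffices.
\item If $p(n)=n^{-\delta}$ for a fixed $0<\delta<1/2$, then every language
in $\NP$ has circuits of size $2^{(\log N)^{O(1)}}$ on inputs of length $N$.
\item If $p(n)=n^{-\delta}$ or $p(L)=L^{-\delta}$ for a fixed $0<\delta<1$,
then $\NP\subseteq\coNPpoly$.
\end{enumerate}
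\end{theorem}

Part (a) has the model and the conclusion of~\cite{BD26a}. By Yap's
theorem~\cite{Yap83}, the conclusion of (c) collapses the polynomial
hierarchy to its third level. If success is promised on every satisfiable
input, as it is in~\cite{VV86}, we reach the scale $1/n$ itself.

\begin{theorem}[Optimality up to a constant factor]
\label{thm:eth}
For every pruning transformation $\I$ there is a constant $c$ such that the
following holds for each fixed $B\ge6$. If $\I$ has guarantee $B/n$ on all
satisfiable inputs, then satisfiability of length-$s$ circuits on $v$
variables has circuits of size $O(s^c2^{cv/B})$. If the guarantee holds only
on satisfiable inputs with $L\le n^3$, then unsatisfiability has
nondeterministic circuits of that size.
\end{theorem}

The nonuniform version of the exponential time hypothesis~\cite{IP01} says
that, for some $\epsilon>0$, $3$-SAT on $v$ variables has no circuits of size
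$O(2^{\epsilon v})$. It therefore excludes every guarantee $\omega(1/n)$.

\subsection{Short filters and the exact constant}
A \emph{filter transformation} outputs a predicate $F$ described by
$n^{O(1)}$ bits, and its pruning is $H\wedge F$. It may still spend time
polynomial in $L$ on choosing $F$.

\begin{theorem}[Filters]
\label{thm:filters}
Suppose that a filter transformation has guarantee $p(n)$ on affine inputs,
and fix $\epsilon>0$ and $0<\delta<1$.
\begin{enumerate}[label=(\alph*),leftmargin=2em]
\item If the filters are arbitrary circuits, then $p(n)=n^{-\delta}$ implies
$\NP\subseteq\Ppoly$, and $p(n)=12/n$ implies that $\NP$ has circuits of size
$N^{O(\log N)}$.
\item If each filter is a union of $n^{O(1)}$ explicit systems of linear
equations, then $p(n)=(2+\epsilon)/n$ implies $\NP\subseteq\Ppoly$.
\item If each filter is one explicit system of linear equations, then
$p(n)=(1+\epsilon)/n$ implies $\NP\subseteq\Ppoly$.
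\end{enumerate}
\end{theorem}

Part (c) is in the model of~\cite{BD26b}, where $\NP\subseteq\Ppoly$ required
success $n^{-\delta}$, and success $\omega(\log n/n)$ gave circuits of size
$s^{O(1)}2^{o(v)}$. The constant $1$ is exact, since random equations achieve
$(1-o(1))/n$ (Proposition~\ref{prop:achieve}). Our last result explains why
the conclusions for arbitrary outputs are weaker than those for filters.

\begin{theorem}[Relativized limits]
\label{thm:oracle}
Let $p$ be either a positive function $p(L)=o(1/\log L)$, or
$p(n)=n^{-\delta}$ with $0<\delta<1$. Relative to some oracle, a pruning
transformation has guarantee $p$ on all satisfiable inputs and
$\NP\not\subseteq\Ppoly$.
\end{theorem}

\paragraph{Proof overview.}
As in~\cite{BD26a}, we compile many source circuits into one circuit whose
solutions carry distinct tags in $\F_2^d$. Each source has one solution or
none. By making more and more sources satisfiable, we let the set of live
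tags grow through random subcubes $K_0\subset\cdots\subset K_d$. Let $a_j$ be
the probability that the output at stage $j$ is satisfiable. An isolated
point of $K_j$ lies outside $K_{j-1}$ half the time. So either
$a_j\ge a_{j-1}+p/2$, or making a source satisfiable has \emph{lowered} the
probability of keeping a point over $K_{j-1}$. The first alternative cannot
hold at every stage when $p\ge3/d$. In the second, a surviving point is
evidence that a source is unsatisfiable, and it is specified by a $d$-bit
tag. We can guess that tag, enumerate it, or search for it by using the
isolator again.

For filters we give each source its own random affine set of tags, and all
sources share one witness block. The pool is much larger than the description
of a filter, so the filter cannot be adapted to more than a small fraction of
these sets. Almost all variables can now be tag variables, which leads to the
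exact constant.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes the model and recalls three standard tools.
Section~\ref{sec:gadgets} proves Theorems~\ref{thm:main}--\ref{thm:filters}.
Section~\ref{sec:sharp} contains the matching isolator and the oracles, and
Section~\ref{sec:related} describes what is taken from earlier work.

\section{Preliminaries}
\label{sec:prelim}
We write $\log$ for $\log_2$. Linear equations are over $\F_2$ and may be
inhomogeneous.

\subsection{Circuits, prunings, and filters}
Circuits are encoded as lists of gates. A description of length $L$ has at
most $L$ variables and $L$ gates. A circuit with $N$ gates and variables has
a description of length $O(N\log N)$. Descriptions can be padded to any
greater length without adding variables.

\begin{definition}
A \emph{pruning transformation} is a nonuniform family $\I$ of circuits of
size $L^{O(1)}$. Given a length-$L$ description $H$ and a uniform seed
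$\rho$, it returns a circuit $\I(H;\rho)$ on the variables of $H$ with
$\Sol(\I(H;\rho))\subseteq\Sol(H)$. It \emph{succeeds} when
$|\Sol(\I(H;\rho))|=1$. A \emph{filter transformation of exponent $c$}
instead returns a description, of length at most $n^c$ for large $n$, of a
predicate $F$. It succeeds when $|\Sol(H)\cap\Sol(F)|=1$.
\end{definition}

Gaussian elimination shortens any linear system to at most $n+1$ equations.
Hence the explicit affine isolators of~\cite{BD26b} may be regarded as filter
transformations.

For $1\le v\le s$, let $S(v,s)\ge1$ be the least size of a circuit deciding
satisfiability of length-$s$ descriptions with $v$ variables. Exhaustive
search gives
\begin{equation}\label{eq:brute}
 S(v,s)\le2^vs^{O(1)},
\end{equation}
so we may always assume that $v$, and hence $s$, exceeds a suitable constant.
By $\NP$-completeness, $S(v,s)\le s^{O(1)}$ implies $\NP\subseteq\Ppoly$.

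A \emph{source} is a description of length $\ell$ with $v$ variables. The set
$\Yes$ consists of the sources $E$ with exactly one solution, denoted $w(E)$.
The set $\No$ consists of the unsatisfiable sources.

\subsection{Hashing and unique satisfiability}
\begin{lemma}[{\cite{VV86}}]
\label{lem:hash}
For every integer $\kappa\ge1$ one can sample, with fair coins, a system of at
most $2\kappa$ linear equations that isolates any given $W\subseteq\F_2^n$
with $1\le|W|\le2^\kappa$ with probability at least $1/(16\kappa)$.
\end{lemma}
\begin{proof}
Let $\kappa'$ be the power of two in $[\kappa,2\kappa)$. Draw $i$ uniformly
from $\{2,\ldots,\kappa'+1\}$, and then draw $i$ uniform equations. For some
value of $i$, the number $x=|W|2^{-i}$ lies in $[1/4,1/2]$. For that value,
pairwise independence shows that exactly one point survives with probability
at least $x(1-x)\ge1/8$.
\end{proof}

\begin{lemma}[{\cite{VV86,DKMW13}}]
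\label{lem:transfer}
A circuit of size $s^{O(1)}$ maps each length-$s$ description $E$ with $v$
variables to a list of sources with $v$ variables and a common length $\ell$,
where $s\le\ell\le s^{O(1)}$. If $E$ is unsatisfiable, all entries are in
$\No$. Otherwise some entry is in $\Yes$.
\end{lemma}
\begin{proof}
Draw $16v(s+1)$ independent systems from Lemma~\ref{lem:hash} with
$\kappa=v$, and list the conjunction of $E$ with each. A satisfiable $E$
yields no entry in $\Yes$ with probability at most $e^{-s-1}<2^{-s}$. Thus
one choice of systems works for all $E$, and we hardwire it.
\end{proof}

\subsection{From distinguishers to a threshold}
The next lemma is the minimax theorem with the sampling step of Lipton and
Young~\cite{LY94}. A \emph{test} is a Boolean function of a source.

\begin{lemma}
\label{lem:minimax}
Let $\mathcal A$ be a set of tests and let $0<\gamma\le1$. Suppose that for
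all distributions $\mu$ on $\Yes$ and $\nu$ on $\No$, some $A\in\mathcal A$
satisfies $\E_\nu A-\E_\mu A\ge\gamma$. Then there are
$A_1,\ldots,A_J\in\mathcal A$, with $J=O(\ell/\gamma^2)$, and an integer
$\theta$ such that $\sum_rA_r\ge\theta$ on $\No$ and $\sum_rA_r<\theta$ on
$\Yes$.
\end{lemma}
\begin{proof}
If $\Yes$ or $\No$ is empty, take $J=0$. Otherwise consider the finite game
in which one player picks $(y,z)\in\Yes\times\No$, the other picks $A$, and
the second player receives $A(z)-A(y)$. The expected payoff depends only on
the two marginals of the first player's strategy, so the value is at least
$\gamma$. Hence some distribution on $\mathcal A$ has a mean function $f$
with $f(z)-f(y)\ge\gamma$ for all $(y,z)$. By Hoeffding's inequality and a
union bound over $2^\ell$ sources, some sample of $O(\ell/\gamma^2)$ tests
has its average within $\gamma/3$ of $f$ everywhere. Let $\theta$ be the
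minimum of their sum on $\No$.
\end{proof}

\section{Hybrid gadgets and variable reduction}
\label{sec:gadgets}
\subsection{Chains of subcubes}
For $b\in\F_2^d$ and $0\le j\le d$, put
\[
 K_j=K_j(b)=\{t\in\F_2^d:t_i=b_i\text{ for all }i>j\}.
\]
The second assertion below is a subcube version of the flag sum
in~\cite[Lemma 3.12]{BD26a}. For arbitrary outputs we need the one-step
inequality.

\begin{lemma}[Halving]
\label{lem:halving}
Fix $T\subseteq\F_2^d$, an index $1\le j\le d$, and $b_{j+1},\ldots,b_d$. For
uniform $b_j$,
\begin{equation}\label{eq:halving}
 \Pr_{b_j}[T\cap K_{j-1}\ne\emptyset]
 \le\ind[T\cap K_j\ne\emptyset]-\tfrac12\,\ind[|T\cap K_j|=1].
\end{equation}
Consequently $\Pr[|T\cap K_j(b)|=1]\le2/d$ when $b$ and
$j\in\{1,\ldots,d\}$ are uniform.
\end{lemma}
\begin{proof}
The bit $b_j$ selects one of two halves of $K_j$. The left side
of~\eqref{eq:halving} is $0$ if $T\cap K_j$ is empty, $1/2$ if it is a
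singleton, and at most $1$ otherwise. Averaging over $b$ and summing over
$j$, the nonemptiness probabilities telescope, and we get
$\sum_{j=1}^d\Pr_b[|T\cap K_j|=1]\le2$.
\end{proof}

\subsection{The block gadget}
\begin{definition}[Block gadget]
\label{def:block}
Let $k\ge1$ and $1\le g\le v$, and put $d=kg$ and $m=k2^g$. Split a tag
$t\in\F_2^d$ into blocks $t^1,\ldots,t^k\in\F_2^g$. A \emph{pool} places a
source $E_{i,u}$ at each of the $m$ \emph{positions}
$(i,u)\in\{1,\ldots,k\}\times\F_2^g$. Its gadget is
\[
 H(t,x_1,\ldots,x_k)=\bigwedge_{i=1}^k\ \bigvee_{u\in\F_2^g}
       \bigl([t^i=u]\wedge E_{i,u}(x_i)\bigr).
\]
\end{definition}

The gadget has $n=k(g+v)$ variables and length $O(m\ell\log(m\ell))$. We pad
all gadgets with the same parameters to one length $L\ge m\ell$. For a
subcube $K$, let $P(K)=\{(i,t^i):t\in K,\ 1\le i\le k\}$. When the sources at
these positions are in $\Yes$, define
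\[
 \chi(t)=\bigl(w(E_{1,t^1}),\ldots,w(E_{k,t^k})\bigr),\qquad
 \Gamma(K)=\{(t,\chi(t)):t\in K\}.
\]
We call $H$ a \emph{subcube gadget for $K$} if, in addition, all other
sources are in $\No$.

\begin{lemma}[Satisfying sets]
\label{lem:sets}
A subcube gadget for $K$ has $\Sol(H)=\Gamma(K)$. If $g=1$, it is an affine
input.
\end{lemma}
\begin{proof}
A tag $t$ extends to a solution exactly when $(i,t^i)\in P(K)$ for every $i$,
and then $\chi(t)$ is its only extension. A subcube is the product of its
projections to the blocks, so the condition says that $t\in K$. If $g=1$,
each block of $\chi(t)$ depends on a single bit of $t$. Hence $\chi$ is
affine on $K$, and its graph is an affine subspace.
\end{proof}

\subsection{The monotone reduction}
\begin{theorem}[Unsatisfiability reduces to satisfiability on the tag]
\label{thm:reduction}
Suppose that a pruning transformation $\I$ succeeds with probability at least
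$3/d$ on every subcube gadget with parameters $v,\ell,k,g,L$. Then there are
an integer $\theta$ and a circuit of size $L^{O(1)}$ that maps a source $y$
to a list of circuits on $d$ variables, such that at least $\theta$ of them
are satisfiable if $y\in\No$, and fewer than $\theta$ are satisfiable if
$y\in\Yes$. The exponent depends only on $\I$.
\end{theorem}
\begin{proof}
We first define the tests. Fix a subcube $K$, a position $e\notin P(K)$, a
seed $\rho$, and sources at all positions other than $e$, with those in
$P(K)$ taken from $\Yes$. Let $H_y$ be the gadget obtained by placing $y$ at
$e$. The test accepts $y$ if $\Sol(\I(H_y;\rho))$ meets $\Gamma(K)$.
Equivalently, it accepts if the $d$-variable circuit
\[
 R_y(t)=[t\in K]\wedge\I(H_y;\rho)(t,\chi(t))
\]
is satisfiable. The map $\chi$ is a lookup in a table of at most $m$
witnesses, and it does not depend on $y$. With the fixed data hardwired, a
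circuit of size $L^{O(1)}$ computes the description of $R_y$ from $y$. It
remains to verify the hypothesis of Lemma~\ref{lem:minimax} with
$\gamma=1/(2m)$.

Fix $\mu$ on $\Yes$ and $\nu$ on $\No$. For a set $P$ of positions,
\emph{experiment $P$} draws the sources independently, from $\mu$ on $P$ and
from $\nu$ elsewhere. It then draws $\rho$ and sets $D=\Sol(\I(H;\rho))$. For
$P\supseteq P(K)$, let $\alpha(P,K)$ be the probability that $D$ meets
$\Gamma(K)$ in this experiment. Write $P_j=P(K_j(b))$ and
\[
 a_j=\E_b\,\alpha(P_j,K_j),
\]
where $b$ is uniform.

Let $j\ge1$ and fix $b_{j+1},\ldots,b_d$. These bits determine $K_j$ and
$P_j$, so the outcome of experiment $P_j$ is independent of $b_j$. In that
experiment $H$ is a subcube gadget for $K_j$. By pruning and
Lemma~\ref{lem:sets}, $D\subseteq\Gamma(K_j)$. The set $T\subseteq K_j$ of
tags of $D$ therefore has $|T|=|D|$, and $D$ meets $\Gamma(K_{j-1})$ exactly
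when $T$ meets $K_{j-1}$. By hypothesis $|T|=1$ with probability at least
$3/d$. Taking expectations in~\eqref{eq:halving} gives
\[
 \E_b\,\alpha(P_j,K_{j-1})\le a_j-\frac3{2d}.
\]
Summing over $j$, we obtain
\begin{equation}\label{eq:telescope}
 \E_b\sum_{j=1}^d\bigl(\alpha(P_{j-1},K_{j-1})-\alpha(P_j,K_{j-1})\bigr)
 \ge a_0-a_d+\frac32\ge\frac12 .
\end{equation}

Fix $b$ for which the sum is at least $1/2$. Pass from each $P_{j-1}$ to
$P_j$ by inserting one position at a time. The sets $P_j$ are nested, so this
splits the sum into fewer than $m$ differences. Hence there are a subcube
$K=K_{j-1}$, a set $P\supseteq P(K)$, and a position $e\notin P$ with
\[
 \alpha(P,K)-\alpha(P\cup\{e\},K)\ge\frac1{2m}.
\]
The two experiments differ only at $e$, where the first uses $\nu$ and the
second uses $\mu$. Some fixing of the seed and of the other sources preserves
the gap. It defines a test $A$ with $\E_\nu A-\E_\mu A\ge1/(2m)$.
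\end{proof}

\begin{corollary}
\label{cor:reduction}
Assume the hypothesis of Theorem~\ref{thm:reduction}, where $\ell$ is the
length given by Lemma~\ref{lem:transfer} for $v$ and $s$. There is an integer
$c$, depending only on $\I$, such that:
\begin{enumerate}[label=(\roman*),leftmargin=2em]
\item $S(v,s)\le L^c\,S(d,s')$ for every $s'\ge L^c$, and in particular
$S(v,s)\le2^dL^{O(1)}$;
\item unsatisfiability of length-$s$ descriptions with $v$ variables has
nondeterministic circuits of size $L^c$.
\end{enumerate}
\end{corollary}
\begin{proof}
Apply the theorem to every entry of the list in Lemma~\ref{lem:transfer}. If
the input is unsatisfiable, each entry produces at least $\theta$ satisfiable
circuits. If it is satisfiable, an entry in $\Yes$ produces fewer. For (i),
pad these circuits to length $s'$ and decide each of them. For (ii), guess an
assignment for each circuit, and check that every entry has at least $\theta$
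satisfied circuits.
\end{proof}

\subsection{Consequences for arbitrary outputs}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $g=1$ and $k=d$ throughout. Then $m=2d$ and $n=d(v+1)$, and all subcube
gadgets are affine inputs. Recall that $v\le\ell$ and that $v$ is large.

\emph{Part (c).} Choose a positive integer $r$ with $(r+2)\delta<r$. Put
$d=\ell^r$ and $L=\ell^{r+2}$. The padding is possible because the gadget has
length $O(\ell^{r+1}\log\ell)$. Since $n^{-\delta}\ge L^{-\delta}\ge3/d$,
Corollary~\ref{cor:reduction}(ii) applies under either hypothesis. Thus
unsatisfiability has nondeterministic circuits of polynomial size.

\emph{Part (a) for $p(L)$.} Put $d=\lceil(6/\epsilon)\log\ell\rceil$ and
$L=\ell^2$. Then $\epsilon/\log L\ge3/d$, and
Corollary~\ref{cor:reduction}(i) gives $S(v,s)\le2^dL^{O(1)}=s^{O(1)}$.

\emph{Iterating the reduction.} Suppose that a function $d(v)\le v$ satisfies
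\begin{equation}\label{eq:condition}
 p\bigl(d(v)(v+1)\bigr)\ge3/d(v)\qquad(v\ge v_*),
\end{equation}
where $p$ is a guarantee in terms of $n$ and $v_*$ is a large constant. With
$L=\ell^3$, Corollary~\ref{cor:reduction}(i) gives an integer $C\ge2$ such
that $S(v,s)\le s^CS(d(v),s^C)$ for all $s\ge v\ge v_*$. Put $v_0=v$ and
$v_{i+1}=d(v_i)$. If $v_0,\ldots,v_{r-1}\ge v_*$, then $r$ applications
and~\eqref{eq:brute} give
\begin{equation}\label{eq:iterate}
 S(v,s)\le s^{C+\cdots+C^r}S(v_r,s^{C^r})\le s^{O(C^r)}\,2^{v_r}.
\end{equation}

\emph{Part (a) for $p(n)$.} Let
$d(v)=\lceil3\cdot2^{(\log\log(v^3))^a}\rceil$. For large $v$ we have
$d(v)\le v$, so $n\le v^3$ and~\eqref{eq:condition} holds. Also $v_1\ge v_*$
for large $v$. Since $\log v_1=O((\log\log v)^a)$, we get
$\log v_2=O((\log\log\log v)^a)$, and so $v_2\le\log v$ for large $v$. Now
\eqref{eq:iterate} with $r=2$ gives $S(v,s)\le s^{O(1)}$.

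\emph{Part (b).} Choose $\beta$ with $\delta/(1-\delta)<\beta<1$, and let
$d(v)=\lfloor v^\beta\rfloor$. Then $n\le2v^{1+\beta}$ and
$\delta(1+\beta)<\beta$, so~\eqref{eq:condition} holds. Since
$v_r\le v^{\beta^r}$, the sequence drops below $v_*$ after
$r=O(\log\log v)$ steps. Hence $S(v,s)\le s^{(\log v)^{O(1)}}$.
\end{proof}

\begin{remark}
With $L=\ell^2$ and $d=\lfloor(\log L)/3\rfloor$, the subcube gadgets have at
most $L^{1/3}$ solutions, and $10/\log L\ge3/d$ for large $L$. This recovers
\cite[Theorem 1.2]{BD26a}, including its bound on the number of witnesses.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:eth}]
Put $g=\lceil6v/B\rceil\le v$. For every $k$, the subcube gadgets are
satisfiable and have $n=k(g+v)\le2kv$ variables. Therefore
\[
 \frac Bn\ge\frac B{2kv}\ge\frac3{kg}=\frac3d .
\]
For the first claim, take $k=1$ and $L=(2^g\ell)^2$.
Corollary~\ref{cor:reduction}(i) gives $S(v,s)\le(2^gs)^{O(1)}$. For the
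second, take $k=2^g\ell$. Then $m\ell=k^2$, so we may pad to $L=k^3\le n^3$.
Corollary~\ref{cor:reduction}(ii) gives nondeterministic circuits of size
$(2^gs)^{O(1)}$. In both cases the exponent is independent of $B$, and
$g\le6v/B+1$.
\end{proof}

\subsection{The lookup gadget for filters}
Fix a filter transformation $\I$ of exponent $c$. For large $v$ and
$1\le d\le v^2$, put
\begin{equation}\label{eq:lookupparameters}
 g=\lceil(3c+7)\log v\rceil,\qquad m=2^g,\qquad n=g+d+v\le v^3 .
\end{equation}

\begin{definition}[Lookup gadget]
Given a source $E_u$ and a nonempty affine subspace $V_u\subseteq\F_2^d$ for
every $u\in\F_2^g$, let
\[
 H(u,t,x)=\bigvee_{u'\in\F_2^g}
   \bigl([u=u']\wedge[t\in V_{u'}]\wedge E_{u'}(x)\bigr).
\]
Each $V_u$ is written as at most $d$ equations, and $H$ is padded to a common
length $\ell^{O(1)}$. A \emph{slice} is a set
$F_{u,x}=\{t:F(u,t,x)=1\}$, where $F$ is a possible output of $\I$ on an
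input with $n$ variables.
\end{definition}

\begin{theorem}[Reduction to slices]
\label{thm:slices}
Let $\mathcal V$ be a distribution on nonempty affine subspaces of $\F_2^d$
such that $\Pr_{V\sim\mathcal V}[|T\cap V|=1]\le\varphi$ for every slice $T$.
Suppose that $\I$ succeeds with probability at least $\varphi+3v^{-3}$ on all
affine inputs with $n$ variables. Then satisfiability of length-$s$
descriptions with $v$ variables is decided by a circuit of size $s^{O(1)}$
with access to queries ``is $|F_{u,x}\cap V|=1$?''. Each query lists $F,u,x$
and the equations of $V$, and has length $v^{O(1)}$.
\end{theorem}
\begin{proof}
A test fixes all subspaces $V_u$, a seed, two different positions $u$ and
$e$, and the sources at all positions other than $e$, with $E_u\in\Yes$. It
places its input at $e$, runs $\I$ on the gadget to obtain $F$, and accepts if
\begin{equation}\label{eq:sliceevent}
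 |F_{u,w(E_u)}\cap V_u|=1 .
\end{equation}
This takes one query, with $w(E_u)$ hardwired. Put $\gamma=v^{-3}$. By
Lemmas~\ref{lem:transfer} and~\ref{lem:minimax}, it suffices to find a test
with $\E_\nu A-\E_\mu A\ge\gamma/m$ for any given $\mu$ and $\nu$.

For $P\subseteq\F_2^g$, draw all $V_u$ from $\mathcal V$, the sources in $P$
from $\mu$, the other sources from $\nu$, and a seed, all independently. For
$u\in P$, let $\alpha(u,P)$ be the probability of~\eqref{eq:sliceevent}. If
$P=\{u\}$, then $\Sol(H)=\{u\}\times V_u\times\{w(E_u)\}$ is affine,
and~\eqref{eq:sliceevent} says that $\I$ succeeds. So
\begin{equation}\label{eq:oneyes}
 \alpha(u,\{u\})\ge\varphi+3\gamma\qquad\text{for every }u.
\end{equation}

Now let $P=\F_2^g$ and condition on the sources. For a \emph{fixed} filter
$F$, the $m$ events~\eqref{eq:sliceevent} are independent, and each has
probability at most $\varphi$. By Hoeffding's inequality, more than
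$(\varphi+\gamma)m$ of them occur with probability at most
$\exp(-2\gamma^2m)\le\exp(-2v^{3c+1})$. There are at most $2^{v^{3c}+1}$
possible filters. So, except with probability $\gamma$, no filter exceeds
this count, and in particular the one chosen by $\I$ does not. It follows
that
\begin{equation}\label{eq:allyes}
 \frac1m\sum_u\alpha(u,\F_2^g)\le\varphi+2\gamma .
\end{equation}
By~\eqref{eq:oneyes} and~\eqref{eq:allyes}, some $u$ has
$\alpha(u,\{u\})-\alpha(u,\F_2^g)\ge\gamma$. Insert the other positions one at
a time. At some step $\alpha(u,P)-\alpha(u,P\cup\{e\})\ge\gamma/m$. Fixing
everything except the source at $e$ gives the required test.
\end{proof}

For linear systems we can replace the constant $2$ of
Lemma~\ref{lem:halving} by $1+o(1)$. Let $\sigma(r,i)$ be the probability that
$i$ uniform linear equations have exactly one solution in a given affine
space of dimension $r$. Let $\pi(r,i)$ be the probability that $r+1$ uniform
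vectors of $\F_2^i$ are linearly independent.

\begin{lemma}[Exact sum over the number of equations]
\label{lem:exact}
For all $r,I\ge0$,
\begin{equation}\label{eq:exact}
 \sum_{i=0}^I\sigma(r,i)=\frac{\pi(r,I+1)}{1-2^{-r-1}} .
\end{equation}
Moreover, there are distributions $\mathcal V_d$ on nonempty affine subspaces
of $\F_2^d$ such that $\Pr[|T\cap V|=1]\le(1+o(1))/d$ as $d\to\infty$,
uniformly over all affine $T\subseteq\F_2^d$.
\end{lemma}
\begin{proof}
If $i<r$, then $\sigma(r,i)=\pi(r,i)=\pi(r,i+1)=0$. Let $i\ge r$ and put
$z=\prod_{l=i-r+1}^{i}(1-2^{-l})$. There is a unique solution exactly when
the linear part of the system is injective on the direction space and the
system is consistent on the space. Thus $\sigma(r,i)=2^{r-i}z$. Also
$\pi(r,i)=(1-2^{r-i})z$ and $\pi(r,i+1)=(1-2^{-i-1})z$. In all cases,
\[
 \pi(r,i+1)-\pi(r,i)=(1-2^{-r-1})\,\sigma(r,i).
\]
Since $\pi(r,0)=0$, summation proves~\eqref{eq:exact}.

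Put $a=\lceil\log d\rceil$. Draw $i$ uniformly from $\{2a,\ldots,d-a\}$. Given
$i$, let $V$ be the solution set of $i$ uniform equations, conditioned on
being nonempty. The equations have full rank with probability at least
$1-2^{i-d}\ge1-2^{-a}$. Hence the conditioning increases probabilities by a
factor of at most $(1-2^{-a})^{-1}$. An empty $T$ contributes nothing, so let
$r=\dim T$. If $r\ge a$, then~\eqref{eq:exact} gives
$\sum_i\sigma(r,i)\le(1-2^{-a})^{-1}$. If $r<a$, then
$\sum_{i\ge2a}\sigma(r,i)\le2^{r+1-2a}\le1$. In either case
\[
 \Pr[|T\cap V|=1]\le\frac{(1-2^{-a})^{-2}}{d-3a+1}=\frac{1+o(1)}d .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:filters}]
\emph{Part (c).} Take $d=v^2$, so that $n=(1+o(1))d$ and $3v^{-3}=o(1/d)$.
Every slice is affine or empty. Lemma~\ref{lem:exact} therefore permits
$\varphi=(1+o(1))/d$, and $(1+\epsilon)/n\ge\varphi+3v^{-3}$ for large $v$.
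Gaussian elimination answers the queries of Theorem~\ref{thm:slices}, so
$S(v,s)\le s^{O(1)}$.

\emph{Part (b).} Again take $d=v^2$, but use the random subcubes of
Lemma~\ref{lem:halving}, for which $\varphi=2/d$. Then
$(2+\epsilon)/n\ge\varphi+3v^{-3}$ for large $v$. To answer a query, solve
each system of the union on $\{u\}\times V\times\{x\}$. The answer is yes
exactly when some solution set is nonempty and all nonempty ones consist of
the same single point.

\emph{Part (a).} Use random subcubes again. Since $3v^{-3}\le1/d$, success
$3/d$ is enough for Theorem~\ref{thm:slices}. For $p(n)=n^{-\delta}$, take
$d=d(v)=\lfloor v^\beta\rfloor$ with $\delta<\beta<1$. For $p(n)=12/n$, take
$d=d(v)=\lceil v/2\rceil$. In both cases $n\le2v$ and $p(n)\ge3/d$ for all
$v$ above a constant $v_*$.

A subset of $\F_2^d$ is a singleton exactly when each coordinate takes
precisely one value on it. Each query thus reduces to $2d$ satisfiability
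questions with $d$ variables and length $v^{O(1)}$. For some integer $C$,
\[
 S(v,s)\le s^C\,S(d(v),v^C)\qquad(s\ge v>v_*).
\]
The length on the right does not depend on $s$. Put $v_0=v$ and
$v_{i+1}=d(v_i)$, and let $r$ be the first index with $v_r\le v_*$. Iterating
and finishing with~\eqref{eq:brute} gives
$S(v,s)\le s^C(v_0v_1\cdots v_{r-1})^{O(1)}$. The product is at most
$v^{1/(1-\beta)}$ in the first case and $v^{O(\log v)}$ in the second.
\end{proof}

\section{Sharpness and the limit of relativizing arguments}
\label{sec:sharp}
\begin{proposition}[The constant one is attained]
\label{prop:achieve}
A random linear system, chosen without reading the input, has guarantee
$(1-o(1))/n$ on affine inputs.
\end{proposition}
\begin{proof}
Put $I=n+\lceil\log n\rceil$. Draw $i$ uniformly from $\{0,\ldots,I\}$ and
output $i$ uniform equations. By~\eqref{eq:exact}, the success probability on
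a space of dimension $r\le n$ is at least $\pi(r,I+1)/(I+1)$. A union bound
over linear combinations gives $\pi(r,I+1)\ge1-2^{r-I}\ge1-1/n$. To use fair
coins, reduce a uniform integer of $O(\log n)$ bits modulo $I+1$. With enough
bits, each value of $i$ has probability at least $(1-1/n)/(I+1)$.
\end{proof}

If $\NP\subseteq\Ppoly$, one can find a solution $w$ and output the system
$x=w$. So, on affine inputs, the best guarantee for explicit linear systems is
$1$ if $\NP\subseteq\Ppoly$, and otherwise no guarantee exceeds that of random
equations by a fixed factor greater than one.

We turn to Theorem~\ref{thm:oracle}. Inputs, outputs, and transformations may
now contain oracle gates. An oracle gate in a description of length $L$ has
at most $L$ inputs. The proof of Theorem~\ref{thm:main} only composes and
evaluates circuits, so it holds relative to every oracle.

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
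For $p(L)=o(1/\log L)$, let $\kappa=\min\{L,\lfloor1/(32p(L))\rfloor\}$,
increased to $1$ at the finitely many lengths where it is zero. Then
$\kappa/\log L\to\infty$. For $p(n)=n^{-\delta}$, let
$\kappa=\lceil n^{\delta/2}\rceil$. In both cases success $1/(32\kappa)$ at all
large lengths is enough.

\emph{The oracle.} Draw independent uniform bits $\zeta_z$ and uniform reals
$\xi_q\in[0,1]$, indexed by strings. Define $O$ by induction on length, with
two kinds of queries.
\begin{itemize}[leftmargin=2em]
\item A \emph{witness query} is $q=0zw$ with $|w|=2|z|$. It belongs to $O$ if
$\zeta_z=1$ and $\xi_q\le2^{-|z|}$. Its \emph{weight} is
$\lambda_q=2^{-|z|}$.
\item An \emph{isolation query} is $q=1^L0H\rho x0\cdots0$, of total length
$5L^2$. Here $H$ is an oracle circuit of length $L$ with $n$ variables,
$|\rho|=L$, and $|x|=n$. Put $W=\Sol(H^O)$, which depends only on queries of
length at most $L$. The query belongs to $O$ if $x\in W$, $|W|\ge2^\kappa$,
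and $\xi_q\le1/|W|$. Its weight is $\lambda_q=2^{-\kappa}$.
\end{itemize}
No other string belongs to $O$. For both kinds,
\begin{equation}\label{eq:weight}
 q\in O\quad\Longrightarrow\quad\xi_q\le\lambda_q .
\end{equation}

\emph{The isolator.} With probability $1/2$, apply Lemma~\ref{lem:hash}. This
gives success at least $1/(32\kappa)$ when $1\le|W|\le2^\kappa$. Otherwise
draw $\rho$ and conjoin $H(x)$ with the isolation query for $(H,\rho,x)$. Fix
$H$, condition on the oracle up to length $L$, and suppose
$|W|\ge2^\kappa$. The $2^L$ seeds then isolate independently, each with
probability $(1-1/|W|)^{|W|-1}\ge1/e$. Fewer than a quarter of them isolate
with probability $\exp(-\Omega(2^L))$. This is summable over all $H$. Almost
surely, therefore, the isolator has success at least $1/8$ on all but
finitely many such $H$.

\emph{The hard language.} Let $X\in\NP^O$ be the set of $z$ for which some
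witness query $0zw$ lies in $O$. Given $\zeta_z=1$, the probability that
$z\notin X$ is at most $\exp(-2^{|z|})$. So almost surely $X$ agrees with
$\zeta$ on all long strings.

Fix an integer $c\ge2$, a large $N$, and $J=2N^c$ distinct strings
$z_1,\ldots,z_J$ of length $N$. We claim that every oracle circuit $M$ of
description length $N^c$ satisfies
\begin{equation}\label{eq:predict}
 \Pr[M^O(z_i)=\zeta_{z_i}\text{ for all }i]\le e\,2^{-J}.
\end{equation}
A union bound over $M$ then gives $e\,2^{-N^c}$, which is summable over $N$.
Taking all $c$ shows that almost surely $X\notin\mathrm P^O/\mathrm{poly}$.

\emph{A decision tree.} Call a witness or isolation query \emph{long} if its
length exceeds $N$. We will declare some long isolation queries
\emph{expanded}, by a rule that depends only on the query string. The other
long queries are \emph{rare}. Condition on $\zeta_z$ for $|z|<N$, and on
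$\xi_q$ for all $q$ that are expanded or have length at most $N$. This
determines the answers to all queries that are not long.

Simulate $M$ on $z_1,\ldots,z_J$. Answer an expanded query by evaluating its
circuit $H$ on all $2^n$ inputs, treating the queries of $H$ recursively, and
then using the known value of $\xi_q$. Ask the oracle only rare queries, each
at most once. The result is a decision tree. We choose the expansion rule so
that the rare queries on every branch have total weight at most $1$. The
circuit $M$ itself makes at most $Q_0=JN^c$ queries.

In the case $p(L)=o(1/\log L)$, expand nothing. A long witness query has
weight at most $2^{-N/4}$. A long isolation query has $L>\sqrt{N/5}$ and
hence weight $N^{-\omega(1)}$. So the total weight is at most $1$.

In the case $p(n)=n^{-\delta}$, let the \emph{level} of a long query be the
largest $i$ with $|q|\le N^{c/2^i}$. The levels that occur lie in
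$\{0,\ldots,h-1\}$, where $h=\lceil\log c\rceil$. Expanding $q$ produces
queries of length at most $\sqrt{|q|}$, so those that are long have a higher
level. Define
\[
 n_i=\bigl(\log(2hQ_i)\bigr)^{2/\delta},\qquad
 Q_{i+1}=Q_0+Q_i2^{n_i}N^c,
\]
and expand an isolation query of level $i$ when its circuit has fewer than
$n_i$ variables. Both sequences increase. A query of level at most $i+1$ is
made either by $M$ or while expanding a query of level at most $i$. By
induction, every branch meets at most $Q_i$ queries of level at most $i$. A
rare isolation query of level $i$ has weight at most $1/(2hQ_i)$. These
queries therefore contribute at most $1/2$ over all levels. Since $h$ is
constant, $\log Q_h=(\log N)^{O(1)}$. The long witness queries thus
contribute at most $Q_h2^{-N/4}\le1/2$.

\emph{Summing over leaves.} Give each leaf the product of the weights of the
queries answered yes on its branch. If all branches of a tree have total
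weight at most $\Lambda$, these products sum to at most $e^\Lambda$. This
follows by induction, since a root of weight $\lambda$ gives the bound
$(1+\lambda)e^{\Lambda-\lambda}\le e^\Lambda$. For a given leaf to be reached
and to be correct, \eqref{eq:weight} requires $\xi_q\le\lambda_q$ for each of
its yes queries, and $\zeta_{z_1},\ldots,\zeta_{z_J}$ must equal its $J$
outputs. These variables are still independent and uniform after the
conditioning. The probability is therefore at most $2^{-J}$ times the product
at the leaf. Summing with $\Lambda=1$ proves~\eqref{eq:predict}.
\end{proof}

\begin{remark}[What remains open]
For arbitrary outputs we do not derive $\NP\subseteq\Ppoly$ from success
$n^{-\delta}$, and Theorem~\ref{thm:oracle} shows that this would need a
nonrelativizing proof. The same theorem shows that the order $1/\log L$ in
Theorem~\ref{thm:main}(a) is optimal for relativizing proofs. The bounds in
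terms of $n$ in parts (a) and (b) go further because they also use the
guarantee on circuits that are very long compared with their number of
variables. We do not know whether part (b) extends to $1/2\le\delta<1$, or
whether Theorem~\ref{thm:eth} holds under the affine promise.
\end{remark}

\section{Relation to regional counting, compression, and DKMW}
\label{sec:related}
The plan of using an isolator to separate uniquely satisfiable from
unsatisfiable circuits, with witnesses stored as advice, is due to
DKMW~\cite{DKMW13}, who build on Ko's selector argument~\cite{Ko83}. For
$g=1$, the block gadget is a product of tagged copies of their two-circuit
disjunction. DKMW also prove an unconditional $O(1/n)$ bound for black-box
isolators. Theorem~\ref{thm:eth} is a conditional counterpart for isolators
that read their input.

Three ideas come from Ben Daniel~\cite{BD26a}: indexing solutions by tags,
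testing the output on a region determined by the other sources' witnesses,
and summing singleton probabilities along a flag. His tester counts the
surviving points of a region by enumeration, which confines it to dimension
$O(\log L)$. Our tester asks only whether some point survives, and
\eqref{eq:telescope} shows that survival favors the unsatisfiable case. This
sign is what yields $\NP\subseteq\coNPpoly$. The improved deterministic
bounds come from applying the reduction to its own queries. The paper
\cite{BD26a} also mentions a companion report on cryptographic reductions,
checkable filters, and an oracle-output barrier. We have not seen that
report, and its barrier may be related to Theorem~\ref{thm:oracle}.

Testing an explicit filter on a large region by Gaussian elimination is taken
from~\cite{BD26b}. The gadget there has one witness block for each source, so
its threshold exceeds $1/n$ by a factor of the order of the witness length.
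The lookup gadget shares a single block and avoids that loss. For unions of
$n^\beta$ systems, \cite{BD26b} needs success $\Omega(n^{-\delta})$ with
$\beta+\delta<1$, whereas the threshold in Theorem~\ref{thm:filters}(b) does
not depend on $\beta$.

The remaining tools are standard. Hybrid arguments go back to Goldwasser and
Micali~\cite{GM84}, and Zhandry~\cite{Zha19} enlarges a hidden subspace one
dimension at a time under cryptographic assumptions. Playing many instances
against a short output is the idea behind the compression lower bound of
Fortnow and Santhanam~\cite{FS11}, and Drucker~\cite{Dru15} uses the minimax
theorem to obtain advice in that setting. The witness queries in our oracle
follow the hidden-witness constructions of~\cite{BGS75,Wil85}.

\end{document}
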